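\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\rr{{\mathbb R}}
\def\rn{{\rr^n}}
\def\rp{{\rr^{n+1}_+}}
\def\cl{{\mathcal L_{2,n+2\alpha}}}
\def\ha{{H^{\alpha,2}}}
\def\ls{\lesssim}

\begin{document}

\title{\Large\bf Harmonic Functions with Traces in Square Campanato Spaces:\\
A Short Proof
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 42B35; Secondary: 31B05, 35K05.
\endgraf{\it Key words and phrases}. harmonic function, trace, Campanato space, Carleson condition, Green's formula, heat equation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract.} Let $n\ge1$ and $\alpha\in(-1,1)$. Jiang, Xiao and Yang proved that a harmonic function $u$ on $\rp$ satisfies
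$$\sup_{x_0,\,r}\ r^{-n-2\alpha}\int_{B(x_0,r)}\int_0^r|\nabla_{x,t}u|^2\,t\,dt\,dx<\infty$$
exactly when it is the Poisson integral of a function in the Campanato space $\cl$. We give a short, self-contained proof. A single application of Green's formula yields both norm inequalities for all $\alpha$ at once, and Liouville's theorem identifies the trace. No Fourier transform, square function estimate, reproducing formula or Hardy space duality is needed. The scaling invariant and caloric versions of the theorem are derived afterwards.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

\hskip\parindent Fefferman and Stein \cite{FS} recognized BMO functions by a Carleson condition on their Poisson integrals. Fabes, Johnson and Neri \cite{FJN} then found that the trace need not be assumed to exist: the Carleson condition by itself forces a harmonic function to be the Poisson integral of a BMO function. Results of this type are now known for the heat equation \cite{FN}, Schr\"odinger operators \cite{STY,JL}, elliptic systems \cite{MMMM,MMM} and the Dunkl Laplacian \cite{DL}.

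Throughout, $n\ge1$ and $\alpha\in(-1,1)$. The Campanato space $\cl$ consists of the $f\in L^2_{\rm loc}(\rn)$ for which
$$\|f\|_{\cl}^2:=\sup_{(x_0,r)\in\rp}r^{-n-2\alpha}\int_{B(x_0,r)}|f-f_{B(x_0,r)}|^2\,dx$$
is finite, where $f_B$ is the mean of $f$ over $B$. The space $\ha$ consists of the harmonic functions on $\rp:=\rn\times(0,\infty)$ for which
$$\|u\|_{\ha}^2:=\sup_{(x_0,r)\in\rp}r^{-n-2\alpha}\int_{B(x_0,r)}\int_0^r|\nabla_{x,t}u(x,t)|^2\,t\,dt\,dx$$
is finite. With the Poisson kernel $P_t(x):=c_nt(t^2+|x|^2)^{-(n+1)/2}$, normalized by $\int P_t=1$, write
$$Pf(x,t):=e^{-t\sqrt{-\Delta}}f(x):=P_t*f(x).$$
The purpose of this article is a simple proof of the following result of Jiang, Xiao and Yang \cite[Theorem 1]{JXY}, whose case $\alpha\in[0,1)$ goes back to \cite{FJN}.

\begin{thm}\label{t1}
The map $f\mapsto Pf$ is a bijection from $\cl$ onto $\ha$, and $\|Pf\|_{\ha}\sim\|f\|_{\cl}$.
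\end{thm}

The proof in \cite{JXY} takes the equivalence $\|Pf\|_{\ha}\sim\|f\|_{\cl}$ from \cite{Xiao} when $\alpha<0$ and from \cite{FJN} when $\alpha\ge0$. It represents each vertical translate of $u$ as a Poisson integral, applies that equivalence, and passes to the limit under the integral sign. The recent proof for $\alpha=0$ in \cite{DL}, written in the Dunkl setting, has a similar plan and relies on the duality of $H^1$ and BMO.

We work instead with the weaker, pointwise quantity
$$[u]:=\sup_{(x,t)\in\rp}t^{1-\alpha}|\nabla_{x,t}u(x,t)|,$$
which each of the two norms controls for an elementary reason. Apply Green's formula to $(u-c)^2$ and to $t$ times a cutoff. The two main terms are the Campanato integral and the Carleson integral, and the remainder is $O([u]^2)$ because $\alpha>-1$. This is Lemma \ref{l3} below. It gives both norm inequalities, and it applies to $u$ before $u$ is known to be a Poisson integral.

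The ingredients are old. The bound on $[u]$, the vertical translates and the use of weak compactness come from \cite{FJN}. Green's formula was brought to this problem in \cite{FJN2,FN}. Applied to $u^2$, it underlies the Garsia norm on the disc; see \cite[Chapter VI]{Ga} and \cite{Kn}. Its localization by $t$ times a cutoff is routine in elliptic boundary value problems; see \cite{DP}. What we have not seen elsewhere is the use of $[u]$ alone to dispose of the remainder, which reduces the theorem to one two-sided estimate.

Two companions of Theorem \ref{t1} are proved in \cite[Theorems 2 and 3]{JXY}, and we recover them too. Define $\mathcal H^{\alpha,2}$ like $\ha$, with the weight $t^{1+2\alpha}$ in place of $t$. For $g\in\cl$, the object $(-\Delta)^{\alpha/2}g$ is in general a distribution modulo constants, and it is given the norm $\|g\|_{\cl}$. Its Poisson extension is the harmonic function, unique up to a constant, whose gradient is the convolution of $g$ with the gradient of the kernel of $(-\Delta)^{\alpha/2}e^{-t\sqrt{-\Delta}}$. We shall see that this convolution converges absolutely.

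\begin{thm}\label{t2}
{\rm(i)} Modulo constants, $\mathcal H^{\alpha,2}=e^{-t\sqrt{-\Delta}}(-\Delta)^{\alpha/2}\cl$, and the norms are equivalent.

{\rm(ii)} If $\alpha\in(0,1)$, then $\|u\|_{\mathcal H^{\alpha,2}}\sim\sup_{\rp}t|\nabla_{x,t}u|$ for every harmonic $u$.
\end{thm}

For a caloric function $u$, that is, a solution of $\partial_tu=\Delta u$ on $\rp$, put
$$M_a(u)^2:=\sup_{(x_0,r)\in\rp}r^{-n-2\alpha}\int_{B(x_0,r)}\int_0^{r^2}|\nabla u(x,t)|^2\,t^a\,dt\,dx.$$
Let $T^{\alpha,2}$ and $\mathcal T^{\alpha,2}$ be the spaces of caloric functions normed by $M_0$ and $M_\alpha$, respectively. The caloric extension of $(-\Delta)^{\alpha/2}g$ is defined as above, through its spatial gradient.

\begin{thm}\label{t3}
{\rm(i)} $T^{\alpha,2}=e^{t\Delta}\cl$, and the norms are equivalent.

{\rm(ii)} Modulo constants, $\mathcal T^{\alpha,2}=e^{t\Delta}(-\Delta)^{\alpha/2}\cl$, and the norms are equivalent.

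{\rm(iii)} If $\alpha\in(0,1)$, then $M_\alpha(u)\sim\sup_{\rp}\sqrt t\,|\nabla u|$ for every caloric $u$.
\end{thm}

The table compares the two routes.
\begin{center}\small
\begin{tabular}{|p{3.1cm}|p{4.7cm}|p{3.5cm}|}
\hline
Task & In \cite{JXY} & Here\\ \hline
Carleson bound for $Pf$ & Quoted from \cite{Xiao,FJN}, according to the sign of $\alpha$ & Lemma \ref{l3}\\ \hline
Campanato bound for the trace & Poisson representation of the translates, then \cite{Xiao,FJN} & Lemma \ref{l3} again\\ \hline
$u=Pf$ & Limits of kernel integrals, or Hardy space duality & Reflection and Liouville's theorem\\ \hline
Scaling invariants & Kernel estimates on annuli and the theory of $Q$ spaces & Hardy's inequality in $t$\\ \hline
\end{tabular}
\end{center}

Section \ref{s2} contains the whole proof of Theorem \ref{t1}. Theorems \ref{t2} and \ref{t3} are treated in Sections \ref{s3} and \ref{s4}.

{\it Notation}. Functions are real valued; complex ones are handled through their real and imaginary parts. The operators $\nabla$ and $\Delta$ act in $x$, while $\nabla_{x,t}$ and $\Delta_{x,t}$ act in all variables. We set $B_r:=B(0,r)$ and $S_r:=B_r\times(0,r)$. The constants in $\ls$ and $\sim$ depend only on $n$, $\alpha$ and the number of derivatives taken, whereas $C$ may also depend on the functions at hand.

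\section{The Spaces $\cl$ and $\ha$}\label{s2}

\hskip\parindent The substitutions
$$f\mapsto r^{-\alpha}f(x_0+r\,\cdot),\qquad u\mapsto r^{-\alpha}u(x_0+r\,\cdot,r\,\cdot)$$
commute with $P$ and preserve $\|f\|_{\cl}$, $\|u\|_{\ha}$ and $[u]$. It is therefore enough to prove each estimate for $x_0=0$ and $r=1$. We refer to this as {\it rescaling}.

\subsection{The Campanato spaces $\cl$}

\begin{lem}\label{l1}
Let $f\in\cl$. Then the integral $u=Pf$ converges absolutely, $u$ is harmonic, $u(\cdot,s)\to f$ in $L^2_{\rm loc}$ as $s\to0$, and
\begin{equation}\label{e1}
|u(x,t)-f_{B(x,t)}|+t|\nabla_{x,t}u(x,t)|\ls t^\alpha\|f\|_{\cl},\qquad(x,t)\in\rp.
\end{equation}
\end{lem}

\begin{proof}
The means of $f$ over $B_{2^i}$ and $B_{2^{i-1}}$ differ by $O(2^{i\alpha}\|f\|_{\cl})$. Hence the mean of $|f-f_{B_1}|$ over $B_{2^j}$ is $\ls\|f\|_{\cl}\sum_{i=0}^j2^{i\alpha}$. Since $\alpha<1$,
\begin{equation}\label{e2}
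\int_\rn\frac{|f(y)-f_{B_1}|}{(1+|y|)^{n+1}}\,dy\ls\|f\|_{\cl}\sum_{j\ge0}2^{-j}\sum_{i=0}^j2^{i\alpha}\ls\|f\|_{\cl}.
\end{equation}
The kernel $P_t(x-y)$ and its derivatives are $O((1+|y|)^{-n-1})$, locally uniformly in $(x,t)\in\rp$. So $u$ is well defined and harmonic. Applying $P$ to $f-f_{B_1}$ gives \eqref{e1} at $(0,1)$, and hence everywhere by rescaling. Finally, for $R\ge1$, the function $P_s*(f\chi_{B_{2R}})$ tends to $f\chi_{B_{2R}}$ in $L^2$, while by \eqref{e2} the rest of $f$ contributes $O(s)$ uniformly on $B_R$.
\end{proof}

\subsection{The harmonic spaces $\ha$}

\begin{lem}\label{l2}
If $u\in\ha$, then $[u]\ls\|u\|_{\ha}$.
\end{lem}

\begin{proof}
The mean value property of $\nabla_{x,t}u$ on the ball of radius $1/2$ about $(0,1)$ gives $|\nabla_{x,t}u(0,1)|^2\ls\iint_{S_2}|\nabla_{x,t}u|^2\,t\,dx\,dt\ls\|u\|_{\ha}^2$. Now rescale.
\end{proof}

Fix $\phi\in C_c^\infty(B_2\times(-2,2))$, even in $t$, with $0\le\phi\le1$ and $\phi=1$ on $\overline{S_1}$. The next lemma is the heart of the proof.

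\begin{lem}\label{l3}
Let $u$ be harmonic on $\rp$ with $[u]<\infty$. Then, uniformly in $s\in(0,1)$,
$$\left|2\iint_{\rp}t\phi(x,t)\,|\nabla_{x,t}u(x,t+s)|^2\,dx\,dt-\int_\rn\phi(x,0)\,|u(x,s)-u(0,1)|^2\,dx\right|\ls[u]^2.$$
\end{lem}

\begin{proof}
The function $v(x,t):=u(x,t+s)-u(0,1)$ is smooth up to $t=0$, and $\Delta_{x,t}v^2=2|\nabla_{x,t}v|^2$. Green's formula for $v^2$ and $t\phi$ reads
$$2\iint_{\rp}t\phi\,|\nabla_{x,t}v|^2\,dx\,dt-\int_\rn\phi(x,0)\,v(x,0)^2\,dx=\iint_{S_2}v^2\,\Delta_{x,t}(t\phi)\,dx\,dt.$$
As $\Delta_{x,t}(t\phi)$ is smooth and odd in $t$, we have $|\Delta_{x,t}(t\phi)|\ls t$ on $S_2$. For $(x,t)\in S_2$, integrate $\nabla_{x,t}u$ along the segments from $(0,1)$ to $(x,3)$ and from there to $(x,t+s)$. This gives
$$|v(x,t)|\ls[u]\Big(1+\int_t^3\tau^{\alpha-1}\,d\tau\Big)\le[u]\Big(1+t^{\frac{\alpha-1}2}\int_0^3\tau^{\frac{\alpha-1}2}\,d\tau\Big)\ls[u]\,t^{\frac{\alpha-1}2}.$$
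Thus $|v^2\Delta_{x,t}(t\phi)|\ls[u]^2t^\alpha$, which is integrable on $S_2$ because $\alpha>-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l1}, $P$ is injective on $\cl$. The rest takes three steps.

{\it Step 1: the Carleson bound.} Let $f\in\cl$ and $u=Pf$. By \eqref{e1}, both $[u]$ and $\|f-u(0,1)\|_{L^2(B_2)}$ are $\ls\|f\|_{\cl}$. Let $s\to0$ in Lemma \ref{l3}. Since $u(\cdot,s)\to f$ in $L^2(B_2)$, Fatou's lemma gives
$$\iint_{S_1}|\nabla_{x,t}u|^2\,t\,dx\,dt\ls\|f-u(0,1)\|_{L^2(B_2)}^2+[u]^2\ls\|f\|_{\cl}^2.$$
By rescaling, $\|Pf\|_{\ha}\ls\|f\|_{\cl}$.

{\it Step 2: the trace.} Let $u\in\ha$. Since $t\le t+s$, the double integral in Lemma \ref{l3} is at most $\iint_{S_3}|\nabla_{x,t}u|^2\,t\,dx\,dt$. Lemmas \ref{l2} and \ref{l3} and rescaling therefore give
\begin{equation}\label{e3}
\int_{B(x_0,r)}|u(x,s)-u(x_0,r)|^2\,dx\ls r^{n+2\alpha}\|u\|_{\ha}^2,\qquad x_0\in\rn,\quad0<s<r.
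\end{equation}
So $\{u(\cdot,s)\}_{0<s<1}$ is bounded in $L^2(B_R)$ for each $R\ge1$. By a diagonal argument there are $s_k\to0$ and $f\in L^2_{\rm loc}$ such that $u(\cdot,s_k)\to f$ weakly in every $L^2(B_R)$. The norm is weakly lower semicontinuous, so \eqref{e3} holds with $f$ in place of $u(\cdot,s)$. Consequently
\begin{equation}\label{e4}
\|f\|_{\cl}\ls\|u\|_{\ha}\qquad\text{and}\qquad|u(x,t)-f_{B(x,t)}|\ls t^\alpha\|u\|_{\ha}.
\end{equation}

{\it Step 3: $u=Pf$.} Put $w:=u-Pf$. By \eqref{e4} and Lemmas \ref{l1} and \ref{l2}, we have $|w|\le Ct^\alpha$ and $[w]<\infty$, and $w(\cdot,s_k)\to0$ weakly on every ball. Take $\rho\in C_c^\infty(\rn)$ and let $W(\cdot,t):=w(\cdot,t)*\rho$. Then $W$ is harmonic, $\partial_tW(\cdot,1)$ is bounded, and
$$|W|\le Ct^\alpha,\qquad|\partial_t^2W|=|w*\Delta\rho|\le Ct^\alpha.$$
Since $\alpha>-1$, it follows that $\partial_tW$ is bounded for $0<t<1$. Hence $W(\cdot,t)$ converges uniformly as $t\to0$, and its limit is $\lim_kW(\cdot,s_k)=0$. By the reflection principle, the odd extension of $W$ is harmonic on $\rr^{n+1}$. It is $O(1+|t|^{|\alpha|})$, and an entire harmonic function of sublinear growth is constant by Liouville's theorem. Thus $W=0$. As $\rho$ is arbitrary, $w=0$. Together with \eqref{e4} and Step 1, this proves Theorem \ref{t1}.
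\end{proof}

\section{The Scaling Invariants $(-\Delta)^{\alpha/2}\cl$ and $\mathcal H^{\alpha,2}$}\label{s3}

\hskip\parindent On harmonic extensions, $(-\Delta)^{\alpha/2}$ acts as a fractional derivative in $t$. So Theorem \ref{t2} reduces to a one-variable inequality. This use of fractional integration goes back to Hardy and Littlewood \cite{HL}; on the disc, the corresponding link between $Q$ spaces and Morrey spaces is due to Wu and Xie \cite{WX}.

For $a\in\{0,\alpha\}$, let $N_a(u)$ be defined like $\|u\|_{\ha}$ with the weight $t^{1+2a}$. Thus $N_0$ and $N_\alpha$ are the norms of $\ha$ and $\mathcal H^{\alpha,2}$. Let $u$ be harmonic with $N_a(u)<\infty$, and put $F:=\nabla_{x,t}u$. The interior estimates for harmonic functions \cite[\S2.2.3]{Ev}, on the ball $E(x,t)$ of radius $t/2$ about $(x,t)$, give for $k\ge0$
\begin{equation}\label{e5}
|\nabla_{x,t}^kF(x,t)|^2\ls\frac{t^{-2k}}{|E(x,t)|}\iint_{E(x,t)}|F|^2\ls N_a(u)^2\,t^{2(\alpha-a-1-k)}.
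\end{equation}
Let $(a,b)$ be $(0,\alpha)$ or $(\alpha,0)$, put $\beta:=b-a$, and define
\begin{equation}\label{e6}
G(x,t):=\frac{-1}{\Gamma(1-\beta)}\int_0^\infty\partial_tF(x,t+s)\,s^{-\beta}\,ds.
\end{equation}
By \eqref{e5} and $\alpha-b<1$, this integral converges locally uniformly with all its derivatives. Like $F$, the field $G$ has zero curl and zero divergence. It is therefore the gradient of a harmonic function $D^\beta u$, unique up to a constant.

\begin{lem}\label{l4}
We have $N_b(D^\beta u)\ls N_a(u)$, and $D^{-\beta}D^\beta u=u$ modulo constants.
\end{lem}

\begin{proof}
If $u$ is replaced by $r^{a-\alpha}u(x_0+r\,\cdot,r\,\cdot)$, then $N_a(u)$ is unchanged and $D^\beta u$ is replaced by $r^{b-\alpha}(D^\beta u)(x_0+r\,\cdot,r\,\cdot)$. So it suffices to estimate $G$ in $L^2(S_1,t^{1+2b}\,dx\,dt)$.

Put $h:=|\partial_tF|\chi_{S_2}$. A given point $(y,\tau)$ lies in $E(x,t)$ only when $t\sim\tau$ and $|x-y|\ls\tau$. Hence the first inequality in \eqref{e5} and Fubini's theorem give
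$$\iint_{\rp}h^2\,t^{3+2a}\,dx\,dt\ls\iint_{S_3}|F|^2\,t^{1+2a}\,dx\,dt\ls N_a(u)^2.$$
For $(x,t)\in S_1$, split \eqref{e6} at $t+s=2$. Substitute $t+s=\lambda t$ in the lower part and use \eqref{e5} in the upper part. This yields
$$|G(x,t)|\ls t^{1-\beta}\int_1^\infty h(x,\lambda t)(\lambda-1)^{-\beta}\,d\lambda+N_a(u).$$
By Minkowski's inequality, as in the usual proof of Hardy's inequality,
$$\Big(\iint_{S_1}|G|^2\,t^{1+2b}\,dx\,dt\Big)^{1/2}\ls N_a(u)\int_1^\infty\lambda^{-2-a}(\lambda-1)^{-\beta}\,d\lambda+N_a(u)\ls N_a(u),$$
because $\beta<1$ and $b>-1$.

For the second claim, use $\int_0^\tau s^{-\beta}(\tau-s)^\beta\,ds=\tau\,\Gamma(1-\beta)\Gamma(1+\beta)$. It shows that the gradient of $D^{-\beta}D^\beta u$ is
$$\int_0^\infty\tau\,\partial_t^2F(x,t+\tau)\,d\tau=F(x,t).$$
Here \eqref{e5} and $\alpha-a<1$ justify both Fubini's theorem and the integration by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
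(i) By Theorem \ref{t1} and Lemma \ref{l4}, the map $g\mapsto D^\alpha Pg$ is an isomorphism from $\cl$ onto $\mathcal H^{\alpha,2}$, modulo constants. It remains to see that $D^\alpha Pg$ is the extension described in Section \ref{s1}. The identity
\begin{equation}\label{e7}
\lambda^\gamma e^{-t\lambda}=\frac1{\Gamma(1-\gamma)}\int_0^\infty\lambda e^{-(t+s)\lambda}s^{-\gamma}\,ds,\qquad\lambda>0,\quad\gamma<1,
\end{equation}
with $\gamma=\alpha$, shows that \eqref{e6} carries $\nabla_{x,t}P_t$ to the gradient of the kernel of $(-\Delta)^{\alpha/2}e^{-t\sqrt{-\Delta}}$. Moreover,
$$\int_0^\infty|\partial_t\nabla_{x,t}P_{t+s}(y)|\,s^{-\alpha}\,ds\ls\int_0^\infty\frac{s^{-\alpha}\,ds}{(t+s+|y|)^{n+2}}\ls(t+|y|)^{-n-1-\alpha}.$$
The sum in \eqref{e2} still converges when $2^{-j}$ is replaced by $2^{-j(1+\alpha)}$, so $g$ is integrable against $(1+|y|)^{-n-1-\alpha}$. Hence the convolution with $g$ converges absolutely and may be interchanged with the integral in $s$.

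(ii) One inequality is \eqref{e5} with $k=0$ and $a=\alpha$. The other follows from $\int_0^rt^{2\alpha-1}\,dt=r^{2\alpha}/(2\alpha)$.
\end{proof}

\section{Caloric Functions}\label{s4}

\hskip\parindent Rescaling now means replacing $u$ by $r^{a-\alpha}u(x_0+r\,\cdot,r^2\,\cdot)$, which preserves $M_a(u)$. Let $u$ be caloric and put $F:=\nabla u$. The interior estimates for the heat equation \cite[\S2.3.3]{Ev}, on the cylinder $E(x,t):=B(x,\sqrt t/2)\times(3t/4,t)$, give
\begin{equation}\label{e8}
|\nabla^j\partial_t^kF(x,t)|^2\ls\frac{t^{-j-2k}}{|E(x,t)|}\iint_{E(x,t)}|F|^2\ls M_a(u)^2\,t^{\alpha-a-1-j-2k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Put
$$[u]':=\sup_{\rp}\big(t^{(1-\alpha)/2}|\nabla u|+t^{1-\alpha/2}|\partial_tu|\big).$$
Since $\partial_tu=\operatorname{div}F$, \eqref{e8} gives $[u]'\ls M_0(u)$. The proof of Lemma \ref{l1} applies to the heat kernel. For $f\in\cl$, it shows that $e^{s\Delta}f\to f$ in $L^2_{\rm loc}$, that $[e^{t\Delta}f]'\ls\|f\|_{\cl}$, and that
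$$|e^{t\Delta}f(x)-f_{B(x,\sqrt t)}|\ls t^{\alpha/2}\|f\|_{\cl}.$$
With $v$ as in the proof of Lemma \ref{l3}, we have $(\Delta-\partial_t)v^2=2|\nabla v|^2$. Integration by parts gives
$$2\iint_{\rp}\phi\,|\nabla v|^2\,dx\,dt-\int_\rn\phi(x,0)\,v(x,0)^2\,dx=\iint_{S_2}v^2\,(\Delta+\partial_t)\phi\,dx\,dt.$$
The same path as before gives $|v|\ls[u]'(1+\int_t^3\tau^{\alpha/2-1}\,d\tau)\ls[u]'\,t^{(\alpha-1)/4}$ on $S_2$. So the right-hand side is $O(([u]')^2)$.

Steps 1 and 2 now apply, with $u(x_0,r^2)$ and $s<r^2$ in \eqref{e3}. They show that $M_0(e^{t\Delta}f)\ls\|f\|_{\cl}$. They also show that each $u\in T^{\alpha,2}$ has a weak limit $f=\lim_ku(\cdot,s_k)$ with $\|f\|_{\cl}\ls M_0(u)$, and that $w:=u-e^{t\Delta}f$ satisfies $|w|\le Ct^{\alpha/2}$.

For $\rho\in C_c^\infty(\rn)$, the caloric function $W:=w*\rho$ satisfies $|\partial_tW|=|w*\Delta\rho|\le Ct^{\alpha/2}$. Since $W(x,s_k)\to0$, it follows that $|W|\le Ct^{1+\alpha/2}$. A caloric function that is bounded and continuous on $\rn\times[0,T]$ and vanishes at $t=0$ is zero there \cite[\S2.3.3]{Ev}. Hence $W=0$, and so $w=0$.

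(ii) Take $(a,b)$ and $\beta$ as in Section \ref{s3}, let $M_a(u)<\infty$, and define $G$ by \eqref{e6} with $\beta/2$ in place of $\beta$. By \eqref{e8}, the integrand is $O(s^{(\alpha-b-3)/2})$ at infinity, and the integral converges locally uniformly with all its derivatives. The field $G$ is caloric and has zero spatial curl, so the form $G\cdot dx+(\operatorname{div}G)\,dt$ is closed. Thus $G=\nabla D^\beta u$ for a caloric function $D^\beta u$, unique up to a constant.

With $h:=|\partial_tF|\chi_{S_2}$, \eqref{e8} and Fubini's theorem give $\iint h^2t^{2+a}\,dx\,dt\ls M_a(u)^2$. On $S_1$,
$$|G(x,t)|\ls t^{1-\beta/2}\int_1^\infty h(x,\lambda t)(\lambda-1)^{-\beta/2}\,d\lambda+M_a(u).$$
Since $b>-1$, Minkowski's inequality yields
$$\Big(\iint_{S_1}|G|^2\,t^b\,dx\,dt\Big)^{1/2}\ls M_a(u)\int_1^\infty\lambda^{-\frac{3+a}2}(\lambda-1)^{-\frac\beta2}\,d\lambda+M_a(u)\ls M_a(u).$$
By rescaling, $M_b(D^\beta u)\ls M_a(u)$. The inversion formula of Lemma \ref{l4} holds with the same proof, using \eqref{e8} and $\beta/2$. By (i), the map $g\mapsto D^\alpha e^{t\Delta}g$ is therefore an isomorphism from $\cl$ onto $\mathcal T^{\alpha,2}$, modulo constants.

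To identify this map, use \eqref{e7} with $\gamma=\alpha/2$. The heat kernel $H_t$ satisfies $|\partial_t\nabla H_t(y)|\ls(\sqrt t+|y|)^{-n-3}$, so
$$\int_0^\infty|\partial_t\nabla H_{t+s}(y)|\,s^{-\alpha/2}\,ds\ls(\sqrt t+|y|)^{-n-1-\alpha}.$$
As in the proof of Theorem \ref{t2}, Fubini's theorem shows that $D^\alpha e^{t\Delta}g$ is the caloric extension of $(-\Delta)^{\alpha/2}g$.

(iii) One inequality is \eqref{e8} with $j=k=0$ and $a=\alpha$. The other follows from $\int_0^{r^2}t^{\alpha-1}\,dt=r^{2\alpha}/\alpha$.
\end{proof}

\begin{rem}
The proof of (iii) uses only that $F$ is caloric. Taking $F=e^{t\Delta}f$ gives, for $\alpha\in(0,1)$,
$$\sup_{x_0,\,r}\ r^{-n-2\alpha}\int_{B(x_0,r)}\int_0^{r^2}|e^{t\Delta}f|^2\,t^\alpha\,dt\,dx\sim\sup_{\rp}t\,|e^{t\Delta}f|^2.$$
This is the identification of $\big((-\Delta)^{\alpha/2}\cl\big)^{-1}_\infty$ with $\dot B^{-1,\infty}_\infty$ in \cite[Section 4]{JXY}. The statements about the Navier--Stokes system made there rest on other work and are not treated here.
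\end{rem}

\end{document}
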